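\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}

\numberwithin{equation}{section}

\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\fok}{\mathcal{O}_{K}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\dist}{\mathrm{dist}}

\title[Euclidean minima of abelian fields: a short proof]{A short proof of the upper bounds for the Euclidean minima of abelian fields of odd prime power conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the bounds of Bayer-Fluckiger and Maciak for the Euclidean minimum of an abelian field of conductor $p^r$, with $p$ an odd prime, and hence of Minkowski's conjecture for the totally real ones with $r \ge 2$. The proof consists in rounding coefficients after a common shift, and averaging over the shift. It needs neither an integral basis of the field nor any result on covering radii, and it yields the same constants.
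\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a number field of degree $n$ with ring of integers $\fok$. Write $D_K$ and ${\rm N}$ for the absolute values of its discriminant and of its norm map. The {\it Euclidean minimum}
\[
M(K) = \sup_{x \in K} \, \inf_{c \in \fok} {\rm N}(x-c)
\]
measures how small the remainder of a division in $\fok$ can be made; a survey of the subject is given in~\cite{lemmermeyer}.

Minkowski's conjecture predicts that $M(K) \le 2^{-n}\sqrt{D_K}$ whenever $K$ is {\it totally real}. It is known in small degrees, see for instance~\cite{mcmullen, grs8}. Bayer-Fluckiger~\cite{bayer} proved this inequality for cyclotomic fields, and for their maximal real subfields when the conductor is an odd prime power. Bayer-Fluckiger and Maciak~\cite{bm1} then treated all abelian fields of odd prime power conductor. They obtained bounds of the form
\[
M(K) \le C^n (\sqrt{D_K})^{\varepsilon} \quad \text{and} \quad M(K) \le \omega^n \sqrt{D_K},
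\]
recalled in \S 3, and deduced the following.

\begin{thm}[Bayer-Fluckiger and Maciak]
Every abelian field $K$ whose conductor is $p^r$, with $p$ an odd prime and $r \ge 2$, satisfies
\[
M(K) \le 2^{-n} \sqrt{D_K}.
\]
\end{thm}

The proof in~\cite{bm1}, which is also the one outlined in the sequel~\cite{bm2}, constructs an integral basis of Gaussian periods, computes the trace form in this basis, and splits the resulting lattice into orthogonal summands. The covering radii of the summands are then bounded by a theorem of Bayer-Fluckiger and Nebe~\cite[Theorem 4.1]{bayer-nebe}. Our purpose is to reach the same bounds without any of these steps.

\medskip
The idea is as follows. Let $\zeta$ be a root of unity of order $p^r$. We write $x \in K$ as $\sum x_a \zeta^a$, using {\it all} $p^r$ powers of $\zeta$, with coefficients invariant under $\gal(\bq(\zeta)/K)$. Adding the same number $t$ to every coefficient does not change $x$. Rounding the shifted coefficients preserves their invariance, and so produces an element $c(t)$ of $\fok$. As $t$ runs over $[0,1]$, each rounding error has mean square $1/12$, and the sum of any $p$ of them has mean square at least $1/12$. By Parseval's identity, these two facts give
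\[
M(K) \le \left( \frac{p^{r-1}(p+1)}{12} \right)^{n/2},
\]
and it only remains to compare this number with the discriminant.

Several ingredients are borrowed. Bounding the norm by the mean square of the conjugates is classical. It is the method of Lenstra~\cite{lenstra}, whose results give the above inequality for $K = \bq(\zeta)$, and it also underlies~\cite{bayer, bm1}. Rounding after a common shift is used by McKilliam, Clarkson and Quinn~\cite{mcq} to find nearest points in the dual of the root lattice $A_m$. Averaging over a uniform shift is familiar as dithering in quantization~\cite{schuchman}, and as dependent randomized rounding in optimization~\cite{btv}. What we add is the observation that this rounding respects the Galois action, so that a single average handles all subfields of $\bq(\zeta)$ at once.

\medskip
The notation is fixed in \S 2 and the results are stated in \S 3. The rounding argument occupies \S 4, and \S 5 completes the proofs. In \S 6, which is not needed for the statements of \S 3, we show that the same average also gives the slightly smaller explicit constant found in the proofs of~\cite{bm1}.

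\section{Notation and a convention}

As in~\cite{bm1}, let $\mathcal{A}$ be the set of abelian number fields whose conductor is $p^r$ for some odd prime $p$ and some $r \ge 1$. To $K \in \mathcal{A}$ we attach:
\begin{align*}
 n,\ p^r &- \textnormal{ its degree (so $n \ge 2$) and its conductor},\\
 L &- \textnormal{ the field $\bq(\zeta)$, where $\zeta = \exp(2\pi i/p^r)$},\\
 R,\ S &- \textnormal{ the rings $\bz/p^r\bz$ and $\bz/p^{r-1}\bz$},\\
 R_s &- \textnormal{ the set of the $p$ elements of $R$ that reduce to $s \in S$},\\
 H &- \textnormal{ the group $\gal(L/K)$, viewed inside $R^{\ast} = \gal(L/\bq)$},\\
 e &- \textnormal{ the order of $H$, so that $ne = p^{r-1}(p-1)$}.
\end{align*}
The integer $e$ divides $p-1$. Otherwise $r \ge 2$ and $H$ contains the only subgroup of order $p$ of the cyclic group $R^{\ast}$. This forces $K \subset \bq(\zeta^p)$, against the definition of the conductor.

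Limits are uniform in the field. Thus a function of $K$ tends to $\ell$ as $n \to \infty$ (respectively $p \to \infty$) in a subset of $\mathcal{A}$ if, for each $\eta > 0$, it is within $\eta$ of $\ell$ for all fields of this subset with $n$ (respectively $p$) large enough.

\section{Euclidean minima -- statement of the results}

The following statements are Theorems 3.1 and 3.2 and Corollary 3.3 of~\cite{bm1}. Our constant $C$ will depend only on $p$, so its limit can be taken over the whole of $\mathcal{A}$.

\begin{theorem}\label{T:bound1}
To each $K \in \mathcal{A}$ one can attach numbers $C \le \frac13$ and $\varepsilon \le 2$, with $\varepsilon < 2$ when $n > 2$, for which
\[
M(K) \le C^n \, (\sqrt{D_K})^{\varepsilon}.
\]
They satisfy $\varepsilon \to 1$ as $n \to \infty$, and $C \to \frac{1}{2\sqrt3}$ as $p \to \infty$.
\end{theorem}

\begin{theorem}\label{T:bound2}
To each $K \in \mathcal{A}$ one can attach a number $\omega$, with $\omega \le 3^{-2/3}$ when $r \ge 2$, for which
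\[
M(K) \le \omega^n \sqrt{D_K}.
\]
It satisfies $\omega \to \frac{1}{2\sqrt3}$ as $p \to \infty$, both among the fields with $r \ge 2$ and among the fields with $r = 1$ and a given value of $e$.
\end{theorem}

As $3^2 > 2^3$, we have $3^{-2/3} < \frac12$, and therefore

\begin{corollary}\label{C:minkowski}
If $K \in \mathcal{A}$ and $r \ge 2$, then $M(K) \le 2^{-n}\sqrt{D_K}$.
\end{corollary}

\section{Rounding in the ring of integers}

Let $K \in \mathcal{A}$. For $y \in K$, consider the mean square of the conjugates,
\[
\mu(y) = \frac{1}{p^{r-1}(p-1)} \sum_{\sigma \in \gal(L/\bq)} |\sigma(y)|^2 .
\]
Each of the $n$ embeddings of $K$ occurs $e$ times in this sum, so the inequality between the arithmetic and geometric means gives
\begin{equation}\label{E:amgm}
{\rm N}(y) \le \mu(y)^{n/2}.
\end{equation}

\begin{theorem}\label{T:rounding}
For every $x \in K$ there is $c \in \fok$ with
\[
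\mu(x-c) \le \frac{p^{r-1}(p+1)}{12}.
\]
\end{theorem}

The proof uses two identities. First, let $\|u\|$ be the distance from $u \in \br$ to $\bz$. The function $\|u\|^2$ has period $1$ and mean value $\int_{-1/2}^{1/2} u^2 \, du = \frac1{12}$, hence
\begin{equation}\label{E:mean}
\int_0^1 \|u + kt\|^2 \, dt = \frac{1}{12} \qquad (u \in \br, \ k = 1,2,\dots).
\end{equation}
The second is a form of Parseval's identity.

\begin{lemma}\label{L:parseval}
Let $(y_a)_{a \in R}$ be real numbers, and set $Y_s = \sum_{a \in R_s} y_a$. Then
\[
\sum_{\xi} \Big| \sum_{a \in R} y_a \xi^a \Big|^2 = p^r \sum_{a \in R} y_a^2 - p^{r-1} \sum_{s \in S} Y_s^2,
\]
where $\xi$ runs over the roots of unity of order exactly $p^r$.
\end{lemma}

\begin{proof}
By orthogonality of characters, the sum over all $\xi$ with $\xi^{p^r} = 1$ equals $p^r \sum y_a^2$. We must remove the $\xi$ with $\xi^{p^{r-1}} = 1$. For these we have $\sum y_a \xi^a = \sum Y_s \xi^s$, so for the same reason they contribute $p^{r-1} \sum Y_s^2$.
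\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:rounding}]
Write $x = \sum_{a \in R} x_a \zeta^a$ with $x_a \in \bq$. Since $H$ fixes $x$, we may replace $x_a$ by $\frac1e \sum_{h \in H} x_{ha}$, and so assume that $x_{ha} = x_a$ for all $h \in H$ and $a \in R$. For $0 \le t < 1$, set
\[
c_a(t) = \lfloor x_a + t + \tfrac12 \rfloor, \qquad y_a(t) = x_a + t - c_a(t), \qquad c(t) = \sum_{a \in R} c_a(t) \zeta^a .
\]
We have $c_{ha}(t) = c_a(t)$, so the algebraic integer $c(t)$ is fixed by $H$. Thus $c(t) \in \fok$.

Let $\sigma \in \gal(L/\bq)$ and $\xi = \sigma(\zeta)$. As $\sum_{a \in R} \xi^a = 0$, we have
\[
\sigma(x - c(t)) = \sum_{a \in R} (x_a - c_a(t)) \xi^a = \sum_{a \in R} y_a(t) \xi^a .
\]
Setting $Y_s(t) = \sum_{a \in R_s} y_a(t)$, we obtain from Lemma~\ref{L:parseval}
\begin{equation}\label{E:key}
(p-1) \, \mu(x - c(t)) = p \sum_{a \in R} y_a(t)^2 - \sum_{s \in S} Y_s(t)^2 .
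\end{equation}
Now $c_a(t)$ is an integer nearest to $x_a + t$, and $Y_s(t)$ differs by an integer from $X_s + pt$, where $X_s = \sum_{a \in R_s} x_a$. Therefore
\[
|y_a(t)| = \|x_a + t\| \qquad \text{and} \qquad |Y_s(t)| \ge \|X_s + pt\| .
\]
Integrating~(\ref{E:key}) with the help of~(\ref{E:mean}), we find
\[
\int_0^1 \mu(x - c(t)) \, dt \le \frac{p \cdot p^{r} - p^{r-1}}{12(p-1)} = \frac{p^{r-1}(p+1)}{12}.
\]
The integrand is a step function, and its least value is at most its mean.
\end{proof}

\section{Euclidean minima -- proof of the results}

We need the value of $D_K$. It is well known (compare~\cite[Lemma 6.5]{bm1}), and we recall how it follows from the discriminant of $L$.

\begin{lemma}\label{L:disc}
We have $D_K = p^{n(r-\theta)}$, where
\[
\theta = \frac{p^{r-1} + e - 1}{p^{r-1}(p-1)}.
\]
If $r = 1$ then $\theta = 1/n$, and if $r \ge 2$ then $0 < \theta \le 2/p$.
\end{lemma}

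\begin{proof}
The prime $p$ is totally ramified in $L$, and $D_L = p^{rne - p^{r-1}}$, so no other prime ramifies \cite[I, (10.1) and (10.2)]{neukirch}. The prime $\mathfrak{P}$ of $L$ above $p$ has norm $p$, and its ramification index over $K$ is $e$, which is prime to $p$. The ramification being tame, the different of $L/K$ is $\mathfrak{P}^{e-1}$ \cite[III, (2.6)]{neukirch}. The formula for discriminants in a tower \cite[III, (2.9) and (2.10)]{neukirch} now reads $D_L = D_K^e \, p^{e-1}$, which gives $D_K$.

If $r = 1$, then $\theta = e/(p-1) = 1/n$. If $r \ge 2$, then $e \le p-1$ yields
\[
\theta = \frac{1}{p-1}\left(1 + \frac{e-1}{p^{r-1}}\right) \le \frac{1}{p-1}\left(1 + \frac{p-2}{p}\right) = \frac2p . \qedhere
\]
\end{proof}

What remains is a numerical check, along the lines of~\cite[\S 7]{bm1}. Set
\[
C = \sqrt{\frac{p+1}{12p}}, \qquad \varepsilon = \frac{1}{1 - \theta/r}, \qquad \omega = C \, p^{\theta/2}.
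\]
By~(\ref{E:amgm}), Theorem~\ref{T:rounding} and Lemma~\ref{L:disc},
\begin{equation}\label{E:final}
M(K) \le C^n p^{rn/2} = C^n (\sqrt{D_K})^{\varepsilon} = \omega^n \sqrt{D_K}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:bound1}]
The number $C$ equals $\frac13$ for $p = 3$, and decreases to $\frac{1}{2\sqrt3}$ as $p \to \infty$. If $r = 1$, then $\theta/r = 1/n$, so $\varepsilon \le 2$ with equality only for $n = 2$. If $r \ge 2$, then $\theta/r \le 2/(rp) \le \frac13$, so $\varepsilon \le \frac32$. Since $\ln n < r \ln p < rp$, we have $0 < \theta/r \le 2/\ln n$ in both cases. Hence $\varepsilon \to 1$ as $n \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bound2}]
If $r \ge 2$, then $1 \le p^{\theta/2} \le p^{1/p} \le 3^{1/3}$. Thus $\omega \le 3^{-2/3}$, and $p^{\theta/2} \to 1$ as $p \to \infty$. If $r = 1$ and $e$ is given, then $p^{\theta/2} = p^{e/(2p-2)}$ also tends to $1$. In either case $\omega$ has the same limit as $C$.
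\end{proof}

\section{The explicit constant}

The proofs in~\cite{bm1} give~(\ref{E:final}) with $C^2$ lowered by $(e^2-1)/(12p^{r+1})$. This gain matters mainly for fields of prime conductor. We recover it by taking a second look at the term $s = 0$ of~(\ref{E:key}).

\begin{proposition}\label{P:exact}
Let $K \in \mathcal{A}$. For every $x \in K$ there is $c \in \fok$ with
\[
{\rm N}(x-c)^{2/n} \le \mu(x-c) \le \frac{p^{r+1} + p^r + 1 - e^2}{12p}.
\]
\end{proposition}

\begin{proof}
We return to the proof of Theorem~\ref{T:rounding}. After adding the same rational number to all the $x_a$, we may assume that $x_0 = -\frac12$. Then $c_0(t) = 0$ for $0 \le t < 1$.

The group $H$ acts freely on $R_0 \setminus \{0\}$. Indeed, if $ha = a$ with $a \ne 0$, then $h \equiv 1 \pmod p$, so the order of $h$ is a power of $p$ dividing $e$, and $h = 1$. As $c_a(t)$ is constant on each orbit, $\sum_{a \in R_0} c_a(t)$ is a multiple of $e$. Hence
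\[
|Y_0(t)| \ge \dist(X_0 + pt, \, e\bz).
\]
The function $\dist(u, e\bz)^2$ has period $e$ and mean value $e^2/12$, and it is at least $\|u\|^2$. Cut $[X_0, X_0 + p]$ into an interval of length $p-1$, which is a multiple of $e$, and an interval of length $1$. We get
\[
\int_0^1 Y_0(t)^2 \, dt \ge \frac1p \int_{X_0}^{X_0+p} \dist(u, e\bz)^2 \, du \ge \frac{(p-1)e^2 + 1}{12p}.
\]
This exceeds the lower bound $\frac1{12}$ used before by $(p-1)(e^2-1)/(12p)$. Integrating~(\ref{E:key}) therefore gives
\[
\int_0^1 \mu(x - c(t)) \, dt \le \frac{p^{r-1}(p+1)}{12} - \frac{e^2-1}{12p},
\]
and we conclude as before.
\end{proof}

Since $n\mu(y) = {\rm Tr}_{K/\bq}(y \overline{y})$ and $K$ is dense in $K \otimes_{\bq} \br$, the proposition gives precisely the covering radius estimate of~\cite[Lemma 6.6]{bm1}. For $r = 1$ it shows that $M(K) \le 2^{-n}\sqrt{D_K}$ as soon as
\[
(p^2 + p + 1 - e^2) \, p^{1/n} \le 3p^2,
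\]
which is the criterion applied to fields of prime conductor in~\cite[\S 8]{bm1}.

\begin{thebibliography}{99}

\bibitem{bayer} E. Bayer-Fluckiger, \textit{Upper bounds for Euclidean minima of algebraic number fields}, J. Number Theory {\bf 121} (2006), 305--323.

\bibitem{bm1} E. Bayer-Fluckiger, P. Maciak, \textit{Upper bounds for the Euclidean minima of abelian fields of odd prime power conductor}, Math. Ann. {\bf 357} (2013), 1071--1089. Results are numbered as in arXiv:1310.6057.

\bibitem{bm2} E. Bayer-Fluckiger, P. Maciak, \textit{Upper bounds for the Euclidean minima of abelian fields}, J. Th\'eor. Nombres Bordeaux {\bf 27} (2015), 689--697.

\bibitem{bayer-nebe} E. Bayer-Fluckiger, G. Nebe, \textit{On the Euclidean minimum of some real number fields}, J. Th\'eor. Nombres Bordeaux {\bf 17} (2005), 437--454.

\bibitem{btv} D. Bertsimas, C. Teo, R. Vohra, \textit{On dependent randomized rounding algorithms}, Oper. Res. Lett. {\bf 24} (1999), 105--114.

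\bibitem{grs8} R. J. Hans-Gill, M. Raka, R. Sehmi, \textit{On conjectures of Minkowski and Woods for $n = 8$}, Acta Arith. {\bf 147} (2011), 337--385.

\bibitem{lemmermeyer} F. Lemmermeyer, \textit{The Euclidean algorithm in algebraic number fields}, Expo. Math. {\bf 13} (1995), 385--416.

\bibitem{lenstra} H. W. Lenstra, Jr., \textit{Euclid's algorithm in cyclotomic fields}, J. London Math. Soc. (2) {\bf 10} (1975), 457--465.

\bibitem{mcq} R. G. McKilliam, I. V. L. Clarkson, B. G. Quinn, \textit{An algorithm to compute the nearest point in the lattice $A_n^*$}, IEEE Trans. Inform. Theory {\bf 54} (2008), 4378--4381; arXiv:0801.1364.

\bibitem{mcmullen} C. T. McMullen, \textit{Minkowski's conjecture, well-rounded lattices and topological dimension}, J. Amer. Math. Soc. {\bf 18} (2005), 711--734.

\bibitem{neukirch} J. Neukirch, \textit{Algebraic Number Theory}, Grundlehren Math. Wiss. {\bf 322}, Springer, 1999.

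\bibitem{schuchman} L. Schuchman, \textit{Dither signals and their effect on quantization noise}, IEEE Trans. Commun. Technol. {\bf 12} (1964), 162--165.

\end{thebibliography}

\end{document}
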